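\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\err}{\mathrm{err}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent\underline{Proof}: }
\newcommand{\QED}{\hfill QED\medskip}

\title{Distribution-free record linkage and capture-recapture estimation
without clerical reviews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capture-recapture estimation requires linking two lists, often without a
unique identifier. The linkage errors are then assessed by clerical reviews
or through a model. This work shows that a nearly best linkage rule can be
found with neither. Each candidate rule is scored by the number of its links
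that can be kept in a one-to-one matching, minus the number that must be
dropped. For independent units with an arbitrary record distribution, the rule
with the highest score makes at most a constant times as many errors as the
best candidate, plus a term of order $d\log N$. Here $d$ is the
Vapnik-Chervonenkis dimension of the candidates and $N$ is the population size.
The constant can be taken to be $3.01$ if one list has a coverage of $90\%$.
If that list is a census, it can be taken arbitrarily close to $2.744\ldots$,
and no selection method achieves less. The same approach gives finite-sample
confidence bounds for the false positives of any rule, and a minimax rate
optimal estimator of the overlap of the lists.
\end{abstract}

\section{Introduction}

The coverage of a census or an administrative file is commonly measured by
linking it to a second list and counting the units that the two lists share.
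When the linkage rests on names and dates, some matched pairs are missed and
some unmatched pairs are linked. The analyst must choose among many linkage
rules, and the quality of the estimate depends on that choice. Clerical
reviews supply the missing information, as in Ding and Fienberg (1994) and
Di Consiglio and Tuoto (2015), but they are expensive.

The usual substitute is a model. Fellegi and Sunter (1969), Tancredi and Liseo
(2011), Sadinle (2017) and Ra\v{c}inskij et al.\ (2019) model the records or
their comparisons, typically with conditionally independent linkage variables.
Blakely and Salmond (2002) and Dasylva and Goussanou (2022) instead model the
number of links from a record. Dasylva, Goussanou and Nambeu (2024), whose
paper is our starting point, carry this idea over to two lists with
undercoverage. They need a finite mixture for the link counts and regularity
conditions on the neighborhoods of the records. They also need either a rule
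that is known to have a high recall, or a log-linear specification for the
matched pairs. Robach et al.\ (2025) estimate the false discovery proportion
with synthetic records, which must be distributed like the records that have no
match.

In the database literature, the absence of duplicates has been used to tune a
linkage without labels. The closest proposal to ours is that of Nikolov et
al.\ (2012), who maximize a pseudo F-measure that rewards one-to-one links.
Li et al.\ (2021) estimate the precision from the geometry of a reference
table. These methods are supported by experiments, and we know of no bound on
their errors for general record distributions. On the theoretical side, Steorts
et al.\ (2017) and Johndrow et al.\ (2018) give limits on the linkage accuracy
in specific models. Chen et al.\ (2026) study supervised learning when the
correspondence between inputs and labels is hidden within a candidate graph.
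Here the target is the correspondence itself, and a record need not have a
counterpart.

This work shows that the absence of duplicates can replace both the reviews and
the model, up to a constant factor. Let $\OPT$ be the smallest number of errors
in a class of rules of dimension $d$, which is what a review of every pair would
achieve. A rule that is chosen from the two lists alone makes at most
\[
C\cdot \OPT+O(d\log N)
\]
errors with high probability, where $C$ depends only on a lower bound for the
coverage of one list. The bound holds for every population size. It allows any
dependence among the linkage variables, any heterogeneity of the errors, and
rules with any number of false links. To our knowledge, it is the first
distribution-free guarantee of this kind for unsupervised record linkage. We
also find the optimal constant for a census, and the minimax rate as a function
of the coverage.

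The next sections give the notations, background, methodology, optimality
results and conclusion. The formal statements and their proofs are in the
appendices.

\section{Notations and assumptions}

\subsection{Finite population and data sources}

The population has $N\geq 2$ units, and $S_A,S_B\subset\{1,\ldots,N\}$ are the
two lists. Unit $i$ has the record $V_i$ in $S_B$ and the record $V_i'$ in
$S_A$, where it is included. The records belong to a countable set $\cV$, such
as a set of character strings. Write $a_i=I(i\in S_A)$ and $b_i=I(i\in S_B)$.
The standing assumption is that the vectors
\[
(a_i,b_i,V_i,V_i'),\qquad i=1,\ldots,N,
\]
are independent with a common law $P$. This law is arbitrary and may depend on
$N$. The analyst sees the records of each list in a random order, without the
unit labels.

The overlap is $M=|S_A\cap S_B|$. The local coverage of $S_A$ and its shortfall
from a level $\pi\in(0,1]$ are
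\[
c(v)=P(a_i=1\mid b_i=1,V_i=v),\qquad
\Omega_\pi=\sum_{i\in S_B}\bigl(\pi-c(V_i)\bigr)_+ .
\]
Under the standard capture-recapture assumptions, $c$ is the constant
$P(i\in S_A)$. Then $\Omega_\pi=0$ for every $\pi$ up to this coverage.

\subsection{Record linkage and related errors}

A linkage rule is a set $L\subset\cV\times\cV$. It links the pair
$(i,j)\in S_B\times S_A$ if $(V_i,V_j')\in L$, and $L_{ij}$ is the indicator of
this last condition. Let $TP(L)$ count the links with $i=j$ and $FP(L)$ those
with $i\neq j$. Put
\[
FN(L)=M-TP(L),\qquad \err(L)=FN(L)+FP(L).
\]

The candidate rules form a class $\cL$, which is fixed before seeing the data.
Its Vapnik-Chervonenkis (VC) dimension is at most $d\geq1$. With $J$ agreement
indicators, the rules that compare a weighted sum to a threshold have
$d\leq J+1$. The rules that accept an arbitrary set of agreement patterns have
$d\leq 2^J$. Our bounds hold for all the rules in $\cL$ at once, so they cover
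weights and thresholds that are fitted on the same lists. For $\alpha\in(0,1)$,
define
\begin{equation}\label{eq:t}
\OPT=\min_{L\in\cL}\err(L),\qquad
t=\log\frac{6\sqrt N\,\min\{|\cL|,(N^4+1)^d\}}{\alpha}.
\end{equation}
Thus $t=O(d\log N+\log(1/\alpha))$.

\section{Background}

The links of a rule form a bipartite graph. Let $\nu(L)$ be the size of a
maximum matching in this graph, which can be computed as in Hopcroft and Karp
(1973). Let $X(L)$ be the number of links minus $\nu(L)$. Both quantities are
observed. Since the true positives form a matching,
\[
H(L)=\nu(L)-TP(L)\geq0 .
\]
Table~\ref{tab:identities} expresses the errors in these terms. We call $X$ the
number of {\it visible} false positives and $H$ the number of {\it hidden} ones.
The overlap is the same for all rules, so $H$ is the only obstacle to comparing
them.

\begin{table}[htbp]
\centering
\caption{The errors of a rule in terms of its graph of links.
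\label{tab:identities}}
\vspace{6pt}
\begin{tabular}{cccc}\hline
$TP$ & $FP$ & $FN$ & $\err$\\ \hline
$\nu-H$ & $X+H$ & $M-\nu+H$ & $M-\nu+X+2H$\\ \hline
\end{tabular}
\end{table}

The neighbor model of Dasylva and Goussanou (2022) suggests why $H$ is
constrained. In that model, the number of links from a record is a Bernoulli
variable plus an independent Poisson variable. A false link is visible when it
falls on a record that already has a link. To hide its false links, a rule must
therefore place them on records that have no true link. If the coverage is high,
it can only do so by missing true links, which lowers $\nu$.

This reasoning is only a motivation. The counts are dependent, and one record of
$S_A$ may be linked to all of $S_B$. A search through $\cL$ may also find a rule
whose false links happen to be one-to-one. Theorem~\ref{thm:key} in Appendix~A
deals with these difficulties and bounds $H$ in terms of $X$ and $FN$, uniformly
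over $\cL$.

\section{Methodology}

\subsection{Selecting the linkage rule}

For $K\geq1$, select any rule
\begin{equation}\label{eq:selector}
\widehat L_K\in\arg\max_{L\in\cL}\ \{\nu(L)-K\,X(L)\}.
\end{equation}
The choice $K=1$ needs no tuning. It minimizes the number of errors under the
most favorable one-to-one correspondence of size $M$, for each rule with
$\nu(L)\leq M$.

For $\pi>1/2$, let $\xi(\pi)$ be the smallest $\xi>0$ such that
\begin{equation}\label{eq:xi}
(1+\xi)\pi\geq1\quad\text{and}\quad \xi\pi+\xi\log(1+1/\xi)\geq1 .
\end{equation}
Then $\xi(\pi)<1$, and we put $C(\pi)=(1+\xi(\pi))/(1-\xi(\pi))$. The main
result is Theorem~\ref{thm:oracle}. It states that for each $C>C(\pi)$ there is
a constant $C'$, depending only on $\pi$ and $C$, such that
\begin{equation}\label{eq:main}
\err(\widehat L_1)\leq C\cdot\OPT+C'(\Omega_\pi+t)
\end{equation}
with probability at least $1-\alpha$. Table~\ref{tab:constants} gives values of
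$C(\pi)$.

\begin{table}[htbp]
\centering
\caption{The constant $C(\pi)$, rounded up.\label{tab:constants}}
\vspace{6pt}
\begin{tabular}{lccccc}\hline
Coverage $\pi$ & 1 & 0.95 & 0.9 & 0.8 & 0.7\\
$C(\pi)$ & 2.75 & 2.87 & 3.01 & 3.37 & 3.91\\ \hline
\end{tabular}
\end{table}

\subsection{Heterogeneous capture and low coverage}

The capture probabilities may vary in both lists, and no post-strata have to be
built. Groups whose coverage is below $\pi$ cost only the term $\Omega_\pi$.
When the coverage is low overall, the visible false positives must be penalized
more. For any $\pi\in(0,1]$ and $K=8/\pi$, Theorem~\ref{thm:oracle} gives
\begin{equation}\label{eq:low}
\err(\widehat L_K)\leq
\min_{L\in\cL}\Bigl\{3FN(L)+\frac{24}{\pi}FP(L)\Bigr\}
+2\Omega_\pi+\frac{370}{\pi}\,t
\end{equation}
with probability at least $1-\alpha$.

\subsection{Bounding the false positives}

Corollary~\ref{cor:fp} gives an observable bound $\widehat H(L)$ on the hidden
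false positives, with no condition on the coverage. With probability at least
$1-\alpha$, every rule in $\cL$ satisfies
\[
X(L)\leq FP(L)\leq X(L)+\widehat H(L),\qquad M\geq\nu(L)-\widehat H(L).
\]
The upper bound on the false positives also applies to any subset of the links,
such as the output of a one-to-one assignment. When the term in $t$ is
negligible and the tuning is optimized, $\widehat H$ is about
$X/2+\sqrt{2X(|S_B|-\nu)}$. The square root is analogous to the inequality of
Chao (1987) between the first three frequencies of a Poisson mixture.

\subsection{Estimating the coverage}

We estimate the overlap by $\nu(\widehat L_K)$. Since $\nu-M=H-FN$ and
$0\leq H\leq FP$,
\begin{equation}\label{eq:overlap}
|\nu(\widehat L_K)-M|\leq\err(\widehat L_K).
\end{equation}
Under the standard capture-recapture assumptions, the coverage of $S_A$ and the
population size are estimated by
\[
\frac{\nu(\widehat L_K)}{|S_B|}\qquad\text{and}\qquad
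\widehat N=\frac{|S_A||S_B|}{\nu(\widehat L_K)} .
\]
They are consistent if $\OPT+d\log N=o_p(N)$. If this sum is $o_p(\sqrt N)$,
the confidence interval for a perfect linkage remains asymptotically valid
(Corollary~\ref{cor:petersen}). A good rule must exist in $\cL$, but the analyst
need not know which one it is.

\section{Optimality}

The comparison with $\OPT$ involves only rules that decide each pair separately.
This restriction costs at most a constant factor when both lists have
undercoverage and the captures are independent of each other and of the records.
If $\cL$ then contains the likelihood ratio rule, Corollary~\ref{cor:all}
compares the selected rule with every linkage procedure, including those that
know $P$ and enforce one-to-one links.

The constant in Eq.~\ref{eq:main} cannot be replaced by one. By
Theorem~\ref{thm:constant} in Appendix~B, no method of selecting among three
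rules achieves a constant below $C(1)=2.744\ldots$, even when $S_A$ is a census.
Thus $C(1)$ is exactly the price of selecting without reviews in that case. For
a coverage of at least $90\%$, the price is between $2.74$ and $3.01$.

Theorem~\ref{thm:minimax} concerns arbitrary estimators. Suppose that $S_B$ has
at most $n$ records on average, that $c(v)\geq p$, and that some rule makes at
most $\varepsilon n$ errors on average. Put $\eta=\varepsilon+d(\log N)/n$. Then
both the number of linkage errors and the error in the overlap can be kept to
the order
\[
n\min\{1,\ \sqrt\eta,\ \eta/p\}.
\]
For $p\leq0.99$, this order is minimax over classes of dimension $d$ in each of
three situations: $p$ is bounded away from zero, $\varepsilon\leq d(\log N)/n$,
or $N\geq n^2$. In particular, the factors $\log N$ and $1/p$ are necessary.

\section{Conclusion}

When the lists have no duplicates, the graph of links contains enough
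information to select a linkage rule that is within a constant factor of the
best one. It also bounds the false positives and estimates the overlap. None of
this requires reviews or a model for the errors.

Some limitations remain. The independence of the units excludes household
effects. The constants that multiply $t$ are large and have not been optimized,
and no empirical evaluation is reported. The maximization in
Eq.~\ref{eq:selector} may be hard for a rich class. The error bound for the
overlap is of order $\OPT$, so a correctly specified model can do better when
the error rate does not vanish. Finally, we have not determined the exact
constant for $\pi<1$, or the minimax dependence on $\varepsilon$ when
$p\rightarrow0$ and $N<n^2$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bai, Z., and Hsing, T. (2005). The broken sample problem.
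{\it Probab. Theory Related Fields}, 131, 528--552.
\item Blakely, T., and Salmond, C. (2002). Probabilistic record linkage and a
method to calculate the positive predictive value. {\it Int. J. Epidemiol.},
31, 1246--1252.
\item Chao, A. (1987). Estimating the population size for capture-recapture
data with unequal catchability. {\it Biometrics}, 43, 783--791.
\item Chen, A., Gentile, C., Kaplan, H., and Koren, T. (2026). Supervised
learning with hidden correspondences. arXiv:2612.02241.
\item Dasylva, A., and Goussanou, A. (2022). On the consistent estimation of
linkage errors without training data. {\it Jpn. J. Stat. Data Sci.}, 5,
181--216.
\item Dasylva, A., Goussanou, A., and Nambeu, C.-O. (2024). Models of linkage
error for capture-recapture estimation without clerical reviews.
{\it Survey Methodology}, 50(2). arXiv:2403.11438.
\item Di Consiglio, L., and Tuoto, T. (2015). Coverage evaluation on
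probabilistically linked data. {\it J. Off. Stat.}, 31, 415--429.
\item Ding, Y., and Fienberg, S. E. (1994). Dual system estimation of census
undercount in the presence of matching error. {\it Survey Methodology}, 20,
149--158.
\item Fellegi, I. P., and Sunter, A. B. (1969). A theory for record linkage.
{\it J. Amer. Statist. Assoc.}, 64, 1183--1210.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. {\it J. Amer. Statist. Assoc.}, 58, 13--30.
\item Hopcroft, J. E., and Karp, R. M. (1973). An $n^{5/2}$ algorithm for
maximum matchings in bipartite graphs. {\it SIAM J. Comput.}, 2, 225--231.
\item Johndrow, J. E., Lum, K., and Dunson, D. B. (2018). Theoretical limits of
microclustering for record linkage. {\it Biometrika}, 105, 431--446.
\item Li, P., Cheng, X., Chu, X., He, Y., and Chaudhuri, S. (2021).
Auto-FuzzyJoin: Auto-program fuzzy similarity joins without labeled examples.
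{\it Proc. SIGMOD}. arXiv:2103.04489.
\item Mitzenmacher, M., and Upfal, E. (2005). {\it Probability and Computing}.
Cambridge University Press.
\item Nikolov, A., d'Aquin, M., and Motta, E. (2012). Unsupervised learning of
link discovery configuration. {\it Proc. ESWC}.
\item Ra\v{c}inskij, V., Smith, P. A., and van der Heijden, P. G. M. (2019).
Linkage free dual system estimation. arXiv:1903.10894.
\item Robach, K., Hof, M. H., and van de Wiel, M. A. (2025). False discovery
estimation in record linkage. arXiv:2503.20627.
\item Sadinle, M. (2017). Bayesian estimation of bipartite matchings for record
linkage. {\it J. Amer. Statist. Assoc.}, 112, 600--612.
\item Sauer, N. (1972). On the density of families of sets.
{\it J. Combin. Theory Ser. A}, 13, 145--147.
\item Steorts, R. C., Barnes, M., and Neiswanger, W. (2017). Performance bounds
for graphical record linkage. {\it Proc. AISTATS}. arXiv:1703.02679.
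\item Tancredi, A., and Liseo, B. (2011). A hierarchical Bayesian approach to
record linkage and population size problems. {\it Ann. Appl. Stat.}, 5,
1553--1585.
\item Vapnik, V. N., and Chervonenkis, A. Ya. (1971). On the uniform
convergence of relative frequencies of events to their probabilities.
{\it Theory Probab. Appl.}, 16, 264--280.
\end{list}}

\appendix

\section{Upper bounds}

This appendix proves the results of Section~4 and the comparison with arbitrary
procedures. It uses three standard devices: the Poisson comparison for balls in
bins (Mitzenmacher and Upfal, 2005, chap.~5), averaging over splits of the sample
(Hoeffding, 1963), and an enlarged sample (Vapnik and Chervonenkis, 1971).

Call $(\kappa,\theta,\pi)$ {\it admissible} if $\kappa,\theta>0$,
$\pi\in(0,1]$ and
\[
(1+\kappa)\pi\geq1,\qquad \theta\pi\geq1-\kappa\log(1+1/\kappa).
\]
Since $\log(1+x)\geq2x/(2+x)$, the second condition holds if
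$\theta\pi\geq1/(2\kappa+1)$.

\begin{lemma}\label{lem:scalar}
If $(\kappa,\theta,\pi)$ is admissible, $\lambda\geq0$ and $\tau\in[0,1]$, then
\[
(1+\kappa)(1-\tau)(1-e^{-\lambda})-\kappa\lambda\leq\theta(\pi-\tau)_+ .
\]
\end{lemma}

\pf If $\tau\geq\pi$, then $(1+\kappa)(1-\tau)\leq\kappa$ and the left-hand side
is nonpositive. If $\tau=0$, the left-hand side is largest at
$\lambda=\log(1+1/\kappa)$, where it equals
$1-\kappa\log(1+1/\kappa)\leq\theta\pi$. Both sides are affine in $\tau$ on
$[0,\pi]$, which settles the remaining values.
\QED

The next lemma controls the hidden false positives of a single rule. For an
admissible triple and $\gamma\in(0,1)$, put
\[
D(L)=(1-\gamma)^2H(L)-(\kappa+\gamma)X(L)-\theta\bigl(FN(L)+\Omega_\pi\bigr).
\]

\begin{lemma}\label{lem:single}
For each fixed rule $L$ and each $r>0$,
\[
P\bigl(D(L)>(1+\kappa+\theta)r/\gamma^2\bigr)\leq e\sqrt N\,e^{-r}.
\]
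\end{lemma}

\pf Define
\[
s=\frac{\gamma}{1+\kappa+\theta},\quad z=1-\kappa s,\quad
y=\frac{\theta s}{z},\quad
s'=\frac{s}{1-(\kappa+\theta)s}=\frac{s}{1-\gamma+s}.
\]
Then $y,z\in(0,1)$ and $s'\geq s$. The bounds $\log(1+x)\geq x/(1+x)$ and
$-\log(1-x)\leq x/(1-x)$ give
\begin{equation}\label{eq:logs}
\log(1+s)\geq(1-\gamma)s',\qquad -\log z\leq\kappa s',\qquad
y\leq-\log(1-y)\leq\theta s'.
\end{equation}

{\it Step 1: one record.} Let $T$ and $F$ be indicators of disjoint events with
probabilities $\tau$ and $f$. Let $k\sim\Poi(\lambda)$ be independent of them.
Put
\begin{equation}\label{eq:W}
h=I(T=0,\,k\geq1),\qquad x=k-h,\qquad W=(1+s)^hz^x(1-y)^F .
\end{equation}
With $\sigma=(1+\kappa)s/z$, we have $W=z^k(1+\sigma)^h(1-y)^F$. Also
$E[z^k]=e^{-\kappa s\lambda}$ and
$E[z^kI(k\geq1)]=e^{-\kappa s\lambda}(1-e^{-z\lambda})$. Hence
\begin{align*}
E[W]&=e^{-\kappa s\lambda}
 \Bigl[\tau+(1-\tau-yf)\bigl(1+\sigma(1-e^{-z\lambda})\bigr)\Bigr]\\
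&\leq e^{-\kappa s\lambda}\Bigl[1-yf+\sigma(1-\tau)(1-e^{-z\lambda})\Bigr]\\
&\leq\exp\Bigl(\frac sz\bigl[(1+\kappa)(1-\tau)(1-e^{-z\lambda})
 -\kappa z\lambda-\theta f\bigr]\Bigr).
\end{align*}
Lemma~\ref{lem:scalar} at $z\lambda$ and the inequality
$(\pi-\tau)_+-f\leq(\pi-\tau-f)_+$ yield
\begin{equation}\label{eq:one}
E[W]\leq\exp\bigl(y(\pi-\tau-f)_+\bigr).
\end{equation}

{\it Step 2: a fixed split.} Fix $U\subset\{1,\ldots,N\}$ and let
$U_B=U\cap S_B$. For $i\in U_B$, put $T_i=a_iL_{ii}$ and $F_i=a_i(1-L_{ii})$.
Let $k_i$ count the units $j\in S_A\setminus U$ that are linked to $i$ and to no
other member of $U_B$. Define $h_i$, $x_i$ and $W_i$ by Eq.~\ref{eq:W}.

Condition on $(b_i,V_i)_{i\in U}$. The pairs $(T_i,F_i)$ are then independent,
and $E[T_i+F_i]=c(V_i)$. The $k_i$ depend only on the units outside $U$, so they
are independent of these pairs. They are cell counts in a multinomial experiment
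with $N-|U|$ trials. If the number of trials is replaced by a Poisson variable
with the same mean, the $k_i$ become independent Poisson variables and
Eq.~\ref{eq:one} applies to each $i$. By Stirling's inequality
$m!\leq e\sqrt m(m/e)^m$ for $m\geq1$, that Poisson variable equals $N-|U|$ with
probability at least $1/(e\sqrt N)$. Since the $W_i$ are nonnegative,
\[
E\prod_{i\in U_B}W_i\,e^{-y(\pi-c(V_i))_+}\leq e\sqrt N .
\]
By Eq.~\ref{eq:logs}, it follows that $E[\exp(s'\Phi_U)]\leq e\sqrt N$, where
\[
\Phi_U=\sum_{i\in U_B}\Bigl[(1-\gamma)h_i-\kappa x_i-\theta F_i
-\theta(\pi-c(V_i))_+\Bigr].
\]

{\it Step 3: averaging over the splits.} Now include each unit in $U$
independently with probability $\gamma$, and let $E_U$ denote the expectation
over $U$ given the data. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
E[\exp(s'E_U\Phi_U)]\leq e\sqrt N .
\end{equation}
Let $n_i$ be the number of links of $i\in S_B$ and $m_j$ that of $j\in S_A$. A
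matching keeps at most one link at each record, so
\[
\sum_{i\in S_B}(n_i-1)_+\leq X,\qquad \sum_{j\in S_A}(m_j-1)_+\leq X .
\]
If $T_i=1$, then $x_i=k_i\leq n_i-1$. If $T_i=0$, then
$x_i=(k_i-1)_+\leq(n_i-1)_+$. Therefore $E_U\sum_{i\in U_B}x_i\leq\gamma X$.

Take a maximum matching. At most $TP$ of its edges $(i,j)$ have $T_i=1$, so we
can choose $H$ of its edges with $T_i=0$. Each chosen edge has $j\neq i$. For
such an edge, $i\in U_B$ and $h_i=1$ whenever $U$ contains $i$ but neither $j$
nor any of the other $m_j-1$ units of $S_B$ that are linked to $j$. This event
has probability at least
\[
\gamma(1-\gamma)^{m_j}\geq\gamma(1-\gamma)\bigl(1-\gamma(m_j-1)\bigr).
\]
The chosen edges have distinct values of $i$ and distinct values of $j$. Hence
$E_U\sum_{i\in U_B}h_i\geq\gamma(1-\gamma)(H-\gamma X)$, and
\[
E_U\Phi_U\geq\gamma\bigl[(1-\gamma)^2(H-\gamma X)-\kappa X
-\theta(FN+\Omega_\pi)\bigr]\geq\gamma D(L).
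\]
The result follows from Eq.~\ref{eq:jensen} and Markov's inequality, because
$s'\gamma\geq\gamma^2/(1+\kappa+\theta)$.
\QED

The lemma extends to the whole class as follows.

\begin{theorem}\label{thm:key}
Let $(\kappa,\theta,\pi)$ be admissible, let $\gamma\in(0,1)$, and let $t$ be
given by Eq.~\ref{eq:t}. For every $N\geq2$ and every law $P$, with probability
at least $1-\alpha$, all $L\in\cL$ satisfy
\[
(1-\gamma)^2H(L)\leq(\kappa+\gamma)X(L)+\theta\bigl(FN(L)+\Omega_\pi\bigr)
+\frac{(1+\kappa+\theta)\,t}{\gamma^2}.
\]
\end{theorem}

\pf If the minimum in Eq.~\ref{eq:t} is $|\cL|$, use Lemma~\ref{lem:single} and
a union bound. Otherwise, proceed as follows.

The record $V_i'$ plays no role when $a_i=0$. For a unit with $a_i=0$, $b_i=1$
and $c(V_i)>0$, we may therefore redraw it from the law of $V_i'$ given
$a_i=b_i=1$ and $V_i$. After this change, the function
$g(b,v,v')=P(a_i=1\mid b_i=b,V_i=v,V_i'=v')$ satisfies $g(1,v,v')=c(v)$.

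Draw a pool of $N^2$ independent copies of $(b_i,V_i,V_i')$. Generate $N$ units
by sampling from the pool with replacement, and by drawing each $a_i$
independently with the probability given by $g$. Given the pool, these units are
independent and identically distributed, with the same function $c$ on their
support. The pool provides at most $N^4$ record pairs. A class of VC dimension
at most $d$ has at most $(m+1)^d$ restrictions to a set of $m$ points (Sauer,
1972). By Lemma~\ref{lem:single}, the claimed inequality thus fails for some
rule with probability at most $(N^4+1)^de\sqrt Ne^{-t}\leq\alpha/2$.

The $N$ sampled indices are distinct with probability at least $1/2$,
independently of the pool. Conditionally on this event, the units are
independent with the original law. The failure probability under that law is
therefore at most $\alpha$.
\QED

\begin{theorem}\label{thm:oracle}
For every $N\geq2$, every law $P$ and every class $\cL$, each of the following
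statements holds with probability at least $1-\alpha$.
\begin{enumerate}
\item[(a)] For $\pi>1/2$ and $C>C(\pi)$, Eq.~\ref{eq:main} holds with a constant
$C'$ that depends only on $\pi$ and $C$. In particular,
$\err(\widehat L_1)\leq4\,\OPT+3\Omega_{0.9}+7000\,t$.
\item[(b)] For $\pi\in(0,1]$ and $K=8/\pi$, Eq.~\ref{eq:low} holds.
\end{enumerate}
\end{theorem}

\pf Suppose that $K\geq1$, $0<\xi<1$, and all rules satisfy
\begin{equation}\label{eq:xirho}
H\leq\xi(FN+KX)+\rho .
\end{equation}
The rule $\widehat L_K$ minimizes $Q=M-\nu+KX=FN+KX-H$. On the one hand,
$Q\leq FN+K\,FP$. On the other hand, Eq.~\ref{eq:xirho} gives
$FN+KX\leq(Q+\rho)/(1-\xi)$, so that
\[
\err=FN+X+H\leq(1+\xi)(FN+KX)+\rho\leq\frac{(1+\xi)Q+2\rho}{1-\xi}.
\]
Consequently,
\begin{equation}\label{eq:generic}
\err(\widehat L_K)\leq\frac{1+\xi}{1-\xi}\min_{L\in\cL}\{FN(L)+K\,FP(L)\}
+\frac{2\rho}{1-\xi}.
\end{equation}

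For (a), apply Theorem~\ref{thm:key} with $\kappa=\theta=\xi(\pi)$, which is
admissible by Eq.~\ref{eq:xi}. Then Eq.~\ref{eq:xirho} holds with $K=1$,
$\xi=(\xi(\pi)+\gamma)/(1-\gamma)^2$ and $\rho$ a constant multiple of
$\Omega_\pi+t$. It remains to take $\gamma$ small enough. For the numerical
statement, take $\pi=0.9$, $\kappa=\theta=0.51$ and $\gamma=0.04$. These values
allow $\xi=0.6$ and $\rho=0.6\,\Omega_{0.9}+1370\,t$.

For (b), take $\kappa=2/\pi$ and $\theta=\gamma=1/4$. The triple is admissible,
and $(\kappa+\gamma)/(1-\gamma)^2\leq4/\pi=K/2$. So Eq.~\ref{eq:xirho} holds with
$\xi=1/2$ and $\rho=\frac49\Omega_\pi+\frac{832}{9}\,t/\pi$. In both cases,
Eq.~\ref{eq:generic} gives the result.
\QED

\begin{corollary}\label{cor:fp}
Fix $\kappa\geq1$ and $\gamma\in(0,1/4]$, and let $\theta=1/(2\kappa+1)$. For
every law $P$, with probability at least $1-\alpha$, all $L\in\cL$ satisfy
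\[
H(L)\leq\widehat H(L)=
\frac{(\kappa+\gamma)X(L)+\theta\bigl(|S_B|-\nu(L)\bigr)+(2+\kappa)t/\gamma^2}
{(1-\gamma)^2-\theta}.
\]
Any upper bound on $N$ may be used when computing $t$.
\end{corollary}

\pf Add to $\cV$ a blank value that no rule links. Put each unit of
$S_B\setminus S_A$ in $S_A$, with a blank record. The links are unchanged, the
function $c$ becomes one, and the number of false negatives becomes
$|S_B|-\nu+H$. Apply Theorem~\ref{thm:key} with $\pi=1$ and solve for $H$.
\QED

\begin{corollary}\label{cor:petersen}
Suppose that $a_i$ is independent of $(b_i,V_i,V_i')$, and that
$p_A=P(a_i=1)$ and $p_B=P(b_i=1)$ are fixed in $(0,1)$. Take $K=8/\pi$ for a
fixed $\pi\leq p_A$, or $K=1$ if $p_A>1/2$. If $\OPT+d\log N=o_p(N)$, then
$\widehat N/N\rightarrow1$ in probability. If $\OPT+d\log N=o_p(\sqrt N)$, then
$(\widehat N-N)/\sqrt N$ is asymptotically normal with mean zero and variance
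$(1-p_A)(1-p_B)/(p_Ap_B)$.
\end{corollary}

\pf By Theorem~\ref{thm:oracle} and Eq.~\ref{eq:overlap},
$\nu(\widehat L_K)-M=O_p(\OPT+d\log N)$. The claims follow from the law of large
numbers, the central limit theorem for $(|S_A|,|S_B|,M)$ and the delta method.
\QED

For the last corollary, let $\mu$ be the mass function of $(V_i,V_i')$, with
marginals $\mu_1$ and $\mu_2$. The likelihood ratio rule, in the spirit of
Fellegi and Sunter (1969), is
$L^{\rm LR}=\{(v,v'):\mu(v,v')>(N-1)\mu_1(v)\mu_2(v')\}$.

\begin{corollary}\label{cor:all}
Suppose that $a_i$, $b_i$ and $(V_i,V_i')$ are mutually independent, with
$p_A,p_B\in(0,1)$, and that $L^{\rm LR}\in\cL$. Let $e_*$ be the infimum of the
expected number of errors over all procedures that map the two lists to a set of
links. Then, for $K=8/p_A$ and $N$ large enough,
\[
E[\err(\widehat L_K)]\leq C''(e_*+d\log N).
\]
The constant $C''$ and the threshold on $N$ depend only on $p_A$ and $p_B$.
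\end{corollary}

\pf We have
$E[\err(L^{\rm LR})]=Np_Ap_B\sum_{v,v'}\min\{\mu,(N-1)\mu_1\mu_2\}$. Consider
any procedure. Generate two lists from $k$ units, and insert $v$ and $v'$ at
random positions in them. Let $\phi_k(v,v')$ be the probability that the
procedure links the inserted records. Put $u=(1-p_A)(1-p_B)$. Among the false
positives, count only those between a unit of $S_B\setminus S_A$ and a unit of
$S_A\setminus S_B$. The expected number of errors is then at least
\[
Np_Ap_B\sum_{v,v'}\bigl[\mu\,(1-\phi_{N-1})+u(N-1)\mu_1\mu_2\,\phi_{N-2}\bigr].
\]
The law of the lists depends on $k$ only through the number of units in their
union, which is binomial with parameters $k$ and $1-u$. Hence
$|\phi_{N-1}-\phi_{N-2}|\leq1/2$ for $N$ large, uniformly in $v$, $v'$ and the
procedure. It follows that $e_*\geq(u/2)E[\err(L^{\rm LR})]$. Integrating
Theorem~\ref{thm:oracle}(b) over $\alpha$ completes the proof.
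\QED

\section{Lower bounds}

The lower bounds use Le Cam's comparison of hypotheses and a truncated second
moment. Second moments over hidden matchings were used earlier by Bai and Hsing
(2005). We first describe the examples through matrices of comparison outcomes,
and then show that they can be realized by actual records. Distances between
laws are in total variation.

A {\it type model} consists of a finite measure $\mu$ on a set of types, called
the intensity, and a finite abelian group $\cW$ of symbols. The number of units
is Poisson with mean $|\mu|$, the total mass. Their types are independent with
law $\mu/|\mu|$. The type of a unit determines $b_i$ and the probability $g$
that $a_i=1$. Given the types, the $a_i$ and the symbols $w_{ij}\in\cW$ are all
independent. The law of $w_{ij}$ depends only on the two types and on whether
$i=j$. One observes the matrix $(w_{ij})$ over $S_B\times S_A$, with its rows and
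columns in random order. A rule is a subset of $\cW$.

\begin{lemma}\label{lem:realize}
For each positive integer $T$, there are a finite record space $\cV$ and a map
$w:\cV^2\rightarrow\cW$ with the following property. For each type model with
symbols in $\cW$, there is a random law $P$, independent of
$N\sim\Poi(|\mu|)$, such that:
\begin{enumerate}
\item[(i)] every value $c(v)$ is the probability $g$ of a type with $b=1$;
\item[(ii)] up to a distance $|\mu|^2/T$, the inclusion indicators and the
symbols $w(V_i,V_j')$ follow the type model, and the lists are generated from
the observed matrix by a randomization that does not depend on the model;
\item[(iii)] the expectation of $|S_B|$ is the same as in the model, and the
expected number of errors of any rule is larger by at most $|\mu|^2/T$.
\end{enumerate}
\end{lemma}

\pf Draw $T$ prototype units from the model, with symbols $w_{kl}$. A record is
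a name in $\{1,\ldots,T\}$ together with a table in $\cW^T$. Define
$w((u,R),(u',R'))=R(u')+R'(u)$. Take independent uniform permutations $\sigma$
and $\sigma'$, and independent uniform tables $R_k$. Set
$R_l'(\sigma(k))=w_{kl}-R_k(\sigma'(l))$. Prototype $k$ gets the records
$(\sigma(k),R_k)$ and $(\sigma'(k),R_k')$, so that $w$ reproduces the symbols.

Under $P$, a unit copies the records and the indicator $b$ of a uniformly chosen
prototype. It enters $S_A$ with that prototype's probability $g$. Since a record
determines its prototype, (i) holds.

The expected number of ordered pairs of units with the same prototype is
$|\mu|^2/T$. Every other pair, and every single unit, is distributed as in the
model. This gives (iii). If the prototypes are distinct, the units follow the
model. The observed names are then uniform and distinct within each list. The
observed tables are uniform subject to reproducing the observed matrix, because
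the pairs $(k,l)$ use disjoint table entries. This gives (ii).
\QED

We shall use the following fact. If $Y\sim\Poi(m)$ and $k$ is an integer, then
\begin{equation}\label{eq:shift}
\text{the distance between $Y$ and $Y+k$ is at most } |k|/\sqrt m .
\end{equation}
Indeed, the Poisson mass function is unimodal and bounded by $1/\sqrt m$.

\begin{lemma}\label{lem:stars}
Let $m\geq4$. Consider a $\Poi(m)$ number of independent binary vectors, whose
entries are independent and equal to one with probabilities $\lambda_r/m$. Put
$\Lambda=\sum_r\lambda_r$. Up to a distance $4\Lambda/\sqrt m$, this collection
consists of $\Poi(m)$ null vectors and $\Poi(\lambda_r)$ copies of each unit
vector $r$, all these counts being independent.
\end{lemma}

\pf We may assume that $\Lambda\leq\sqrt m$. The counts of the different vectors
are independent Poisson variables. The mean count of unit vector $r$ lies in
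$[\lambda_r(1-\Lambda/m),\lambda_r]$. The vectors with two or more ones have a
total mean of at most $\Lambda^2/m$. These two discrepancies contribute at most
$2\Lambda^2/m$. The mean count of the null vector lies in $[m-\Lambda,m]$, which
contributes at most $\Lambda/\sqrt{m/2}$ by Eq.~\ref{eq:shift}.
\QED

The next theorem shows that the constant for a census is optimal. Its proof
relies on a simple identity. If $\zeta$ is a standard exponential variable, then
\begin{equation}\label{eq:first}
I(\zeta\leq\lambda)+\Poi\bigl((\lambda-\zeta)_+\bigr)\sim\Poi(\lambda),
\end{equation}
as is seen by separating the first point of a Poisson process. Thus a true link
with a few false ones can look exactly like false links alone.

\begin{theorem}\label{thm:constant}
Let $1\leq C<C(1)$ and $C'<\infty$. There is a class of three rules on a finite
record space with the following property. For every method that selects a rule
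$\widehat L$ from the two lists, there are $N$ and $P$ such that $S_A$ is a
census and
\[
P\bigl(\err(\widehat L)>C\cdot\OPT+C'\log N\bigr)>1/2 .
\]
\end{theorem}

\pf Let $\xi=\xi(1)$ and $\lambda=\log(1+1/\xi)$. By Eq.~\ref{eq:xi},
$\xi(1+\lambda)=1$, and $e^{-\lambda}=\xi/(1+\xi)$. It follows that
\[
C(1)=\frac{1+\lambda}{\lambda-1+2e^{-\lambda}} .
\]
Take $\cW=\{0,1\}^3$ with addition modulo two, and let $L_k$ link when
coordinate $k$ equals one. For a large $n$ and $m=n^3$, define a type model for
each $\omega\in\{1,2,3\}$. All units are in $S_A$. The units outside $S_B$ have
intensity $m$ and are called free. The units in $S_B$ have intensity $n$, and
each has a standard exponential type $\zeta$. For such a unit $i$, coordinate
$\omega$ of $w_{ii}$ is $I(\zeta\leq\lambda)$. For a free unit $j$, the
coordinates of $w_{ij}$ are independent. Coordinate $\omega$ equals one with
probability $(\lambda-\zeta)_+/m$, and each of the other two with probability
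$\lambda/m$. All remaining coordinates and symbols are zero.

Apply Lemma~\ref{lem:stars} to the free columns, given the units of $S_B$. By
Eq.~\ref{eq:shift}, we may also remove the null columns of the units with
$\zeta>\lambda$. The total cost is $O(n/\sqrt m)$. By Eq.~\ref{eq:first}, the
resulting matrix has $\Poi(m)$ null columns, and each row has $\Poi(\lambda)$
columns of its own for each coordinate, independently. This law does not depend
on $\omega$.

Realize the models by Lemma~\ref{lem:realize} with $T=n^7$. The three laws of
the lists are within $o(1)$ of each other. For any selection method, there is
thus an $\omega$ under which $\widehat L=L_\omega$ with probability at most
$1/3+o(1)$. Under that model, the law of large numbers gives
\[
\err(L_\omega)/n\rightarrow\lambda-1+2e^{-\lambda},\qquad
\err(L_k)/n\rightarrow1+\lambda\quad(k\neq\omega)
\]
in probability, while $\log N=O_p(\log n)$. The event in the theorem therefore
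has probability at least $2/3-o(1)$ on average over $(N,P)$. Some $(N,P)$ attains
at least this average.
\QED

To state the minimax result, let $\mathcal C$ be the set of all $(N,P)$ such that
\[
N\leq N_0,\qquad E|S_B|\leq n,\qquad \inf_vc(v)\geq p,\qquad
\inf_{L\in\cL}E[\err(L)]\leq\varepsilon n .
\]
Put $\Psi(x)=\min\{1,\sqrt x,x/p\}$, where $x/0=\infty$. Also put
$x_0=d(\log N_0)/n$ and $\eta=\varepsilon+x_0$.

\begin{theorem}\label{thm:minimax}
There are universal positive constants $n_0$, $C_1$ and $C_2$ such that the
following holds for $n_0\leq n\leq N_0$, $d\geq1$, $\varepsilon>0$ and
$p\in[0,1]$.
\begin{enumerate}
\item[(a)] For each class of VC dimension at most $d$, there is a procedure whose
expected number of errors is at most $C_1n\Psi(\eta)$ on $\mathcal C$. The same
bound holds for the expected absolute error in estimating $M$.
\item[(b)] Let $p\leq0.99$. Put $\psi=\Psi(\eta)$ if $N_0\geq n^2$, and
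$\psi=\Psi(x_0)+\min\{1,\varepsilon\}$ otherwise. There is a class of VC
dimension at most $d$ such that every estimator $\widehat M$ satisfies
\[
\sup_{\mathcal C}P\bigl(|\widehat M-M|\geq C_2n\psi\bigr)\geq1/3 .
\]
The same bound holds for the number of errors of every linkage procedure.
\end{enumerate}
\end{theorem}

\pf For (a), link nothing if $\eta\geq1$. Otherwise take
$\pi=\max\{p,\sqrt\eta\}$ and $K=8/\pi$. Integrating
Theorem~\ref{thm:oracle}(b) over $\alpha$ bounds the expected number of errors by
a constant times $n\eta/\pi+n(\pi-p)\leq2n\Psi(\eta)$. For the overlap, use
Eq.~\ref{eq:overlap}.

For (b), the number of links of a procedure differs from $M$ by at most its
number of errors. So it suffices to treat $\widehat M$. Let
$\psi_1=\Psi(x_0)$ and $\psi_2=\min\{1,\varepsilon\}$. Let
$\psi_3=\Psi(\varepsilon)$ if $N_0\geq n^2$, and $\psi_3=0$ otherwise. We speak
of Case $l$ when $\psi_l$ is the largest of the three. Then $\psi\leq2\psi_l$.

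{\it Step 1: the class.} Put $m=N_0/100$, $s=(1-p)n/100$ and $\beta=pn/100$. By
Bertrand's postulate, there is a prime $q$ such that $\delta=m/q$ lies between
$\psi_l/2000$ and $\psi_l/1000$. Note that
\begin{equation}\label{eq:delta}
\delta\leq\Psi(x)/1000\quad\Longrightarrow\quad\delta(\delta+p)\leq x/500 .
\end{equation}
Let $\bar k=s\delta$. It is at least a universal constant times $n\psi$. Since
$n\psi_1\geq\log n$, it is also as large as we wish when $n_0$ is large.

The symbols are triples $(f,u,y)\in\mathbb F_q\times\mathbb F_q^d\times\mathbb
F_q$. The class consists of
\[
L_*=\{f=1\}\quad\text{and}\quad
L_\omega=\{f=1\}\cup\{y=\omega^\top u\},\qquad \omega\in\mathbb F_q^d .
\]
Suppose that it shatters $d+1$ symbols. None of them has $f=1$, and they all lie
on some hyperplane $y=\omega^\top u$. So one of their vectors $(u,y)$ is a linear
combination of the others. Every $L_{\omega'}$ that contains the others then
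contains that one, while $L_*$ contains none of them. This contradiction shows
that the VC dimension is at most $d$.

{\it Step 2: the models.} There are three kinds of units. A {\it free} unit is in
$S_A$ only. A {\it planted} unit is in both lists. An {\it ordinary} unit is in
$S_B$, and is in $S_A$ with probability $g$. The column of an ordinary unit has
the symbol $(1,0,0)$ in the unit's own row and $(0,0,1)$ elsewhere. If this
column is observed, we call the pair {\it flagged}, along with its row and column.

The other columns are generated from a vector $\omega$ and a graph $G$. Each
planted unit gives the edge $(i,i)$. Each unit of $S_B$ has an {\it activity}
$\lambda$, and is joined to each free unit independently with probability
$\lambda/m$. There are no other edges. In these columns $f=0$, and $(u,y)$ is
uniform on the hyperplane $y=\omega^\top u$ for an edge and on its complement for
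a non-edge.

Table~\ref{tab:models} specifies a null and an alternative model for Cases 1 and
3. Case 2 is Case 1 with all activities set to zero. We take $\omega=0$, except
in the alternative of Case 1, which is the uniform mixture of the models over
$\omega$. In all the models, $g\geq p$.

\begin{table}[htbp]
\centering
\caption{The models in the proof of Theorem~\ref{thm:minimax}.\label{tab:models}}
\vspace{6pt}
{\small
\begin{tabular}{llccc}\hline
Model & Units & Intensity & $g$ & Activity\\ \hline
Case 1, null & free & $m$ & 1 & \\
 & ordinary & $s+\beta$ & $p$ & $\delta$\\ \hline
Case 1, alternative & free & $m-\bar k$ & 1 & \\
 & planted & $\bar k$ & 1 & 0\\
 & ordinary & $s+\beta-\bar k$ & $\beta/(s+\beta-\bar k)$ & 0\\ \hline
Case 3, null & free & $m$ & 1 & \\
 & ordinary & $s+\beta$ & $p$ & $\delta$\\
 & ordinary & $\beta$ & 1 & 0\\ \hline
Case 3, alternative & free & $m$ & 1 & \\
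 & planted & $se^{-\zeta}d\zeta$, $0<\zeta<\delta$ & 1 & $\delta-\zeta$\\
 & ordinary & $\beta$ & 1 & $\delta$\\
 & ordinary & $\beta+se^{-\delta}$ & $\beta/(\beta+se^{-\delta})$ & 0\\ \hline
\end{tabular}}
\end{table}

{\it Step 3: the observed matrices are within distance $0.1$.}

In Cases 1 and 2, let $J$ be the number of flagged pairs. Let $R$ and $S$ be the
numbers of unflagged rows and columns. Under both hypotheses, $J\sim\Poi(\beta)$
is independent of $(R,S)$. We may write $R=k+\Poi(s-\bar k)$ and
$S=k'+\Poi(m-\bar k)$, where $k,k'\sim\Poi(\bar k)$. These two variables are
independent under the null and equal under the alternative. By
Eq.~\ref{eq:shift}, the laws of $(J,R,S)$ are within
\begin{equation}\label{eq:sizes}
\frac{E|k-k'|}{\sqrt{m-\bar k}}\leq\sqrt{\frac{2\bar k}{m-\bar k}}
\leq\sqrt{\frac{2\delta}{1-\delta}}\leq0.05 .
\end{equation}
In Case 2, the matrices have the same law given these sizes, so this suffices.

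In Case 1, list the flagged pairs first. Under the null, the edge probability is
$1/q$, so the vectors $(u,y)$ in the unflagged columns are independent and
uniform. Let $G_\omega$ be the graph of the links of $L_\omega$ in these columns.
Given the sizes, the $q^d$ graphs $G_\omega$ are pairwise independent under the
null. Indeed, $(y-\omega^\top u,\,y-\omega'^\top u)$ is uniform on
$\mathbb F_q^2$ when $\omega\neq\omega'$.

Under the alternative with a given $\omega$, the graph $G_\omega$ is a matching
of the unflagged rows and columns. If it has $k$ edges, the likelihood ratio of
$(J,R,S,G_\omega)$ is
\[
e^{\bar k}\Bigl(\frac{\bar kq}{sm}\Bigr)^k
\Bigl(1-\frac{\bar k}{s}\Bigr)^{R-k}\Bigl(1-\frac{\bar k}{m}\Bigr)^{S-k}
\Bigl(1-\frac1q\Bigr)^{k-(J+R)S}.
\]
Here $\bar kq=sm$, and $E[(J+R)S-k]=(s+\beta)m$ under the alternative. Also
$-m\log(1-1/q)\leq\delta(1+2\delta)$. The Kullback-Leibler divergence $\mathcal
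K$ of the alternative from the null therefore satisfies
\begin{align*}
\mathcal K&\leq\bar k-\bar k\Bigl(1-\frac{\bar k}s\Bigr)
-\bar k\Bigl(1-\frac{\bar k}m\Bigr)+(s+\beta)\delta(1+2\delta)\\
&\leq\beta\delta+4(s+\beta)\delta^2\leq\frac n{25}\,\delta(\delta+p)
\leq\frac{d\log N_0}{1000},
\end{align*}
where the last step uses Eq.~\ref{eq:delta}.

Let $\ell$ be the conditional likelihood ratio of the graph given the sizes. The
conditional likelihood ratio of the whole matrix is
$q^{-d}\sum_\omega\ell(G_\omega)$. Put $\Gamma=N_0^{d/2}$ and replace $\ell$ by
$\ell\,I(\ell\leq\Gamma)$. Each truncated term has a null variance of at most
$\Gamma$. By pairwise independence, the conditional distance is at most
\[
P_{\rm alt}(\ell>\Gamma\mid J,R,S)+\sqrt{\Gamma/q^d},
\]
where $P_{\rm alt}$ refers to the graph $G_\omega$ under the alternative with
that $\omega$. By the chain rule, $E_{\rm alt}[\log\ell]\leq\mathcal K$. The
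negative part of $\log\ell$ has an expectation of at most one, so
$E_{\rm alt}[(\log\ell)_+]\leq\mathcal K+1$. Since $q\geq N_0$, the conditional
distance averages to at most
\[
\frac{\mathcal K+1}{\log\Gamma}+N_0^{-1/4}
\leq0.002+\frac2{\log N_0}+N_0^{-1/4}\leq0.05
\]
for $n_0$ large. Adding Eq.~\ref{eq:sizes} settles Case 1.

In Case 3, it suffices to compare the flags and the graph $G$. Apply
Lemma~\ref{lem:stars} to the free columns, given the units of $S_B$. Under either
hypothesis, the cost is at most $4(s+\beta)\delta/\sqrt m\leq0.4\,\delta$, because
$N_0\geq n^2$. By Eq.~\ref{eq:first}, both resulting graphs have the same law.
They have $\Poi(m)$ isolated unflagged columns and $\Poi(\beta)$ flagged rows
without edges. They also have $\Poi(\beta)$ flagged rows and $\Poi(s)$ unflagged
rows, each with $\Poi(\delta)$ columns of its own. The distance is thus at most
$0.8\,\delta$.

{\it Step 4: reduction to a test.} Under each null, $L_*$ makes no error. Under
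the alternative of Case 1, $L_\omega$ makes none. Under that of Case 2, $L_*$
makes $\bar k$ errors on average. Under that of Case 3, the rule $L_\omega$ with
$\omega=0$ makes at most $s\delta^2/2+\beta\delta$ errors on average. By the
choice of $\delta$ and Eq.~\ref{eq:delta}, these averages are at most
$\varepsilon n/1000$.

Realize the models by Lemma~\ref{lem:realize}, with $T$ so large that
$|\mu|^2/T\leq\min\{1,\varepsilon n\}/1000$. The total intensity is at most
$0.03N_0$, and that of $S_B$ is at most $0.02n$. By Markov's inequality,
$(N,P)\in\mathcal C$ with probability at least $0.94$ under each hypothesis.

Under the null model, $M$ is the number of flagged pairs. Under the alternative,
it exceeds this number by a Poisson variable with mean at least $0.99\bar k$. For
$n_0$ large, the excess is at least $\bar k/2$ with probability at least $0.99$.
Reject the null when $\widehat M$ exceeds the number of flagged pairs by at least
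$\bar k/4$. Let $r=\sup_{\mathcal C}P(|\widehat M-M|\geq\bar k/4)$. The sum of the
two error probabilities of this test is at most $2(r+0.06+0.001)+0.01$. By Step 3
and Lemma~\ref{lem:realize}, it is at least $1-0.1-0.002$. Hence $r\geq1/3$.
\QED

\end{document}
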